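\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{An explicit factorization of odd symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\BM}{{\mathbb B}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be a real unitary of square $-\one$ on a separable complex Hilbert space. By a theorem of Schulz-Baldes, every bounded operator $T$ with $I^*T^tI=T$ can be written as $I^*A^tIA$. Here $A$ is given by an explicit formula, which is verified by multiplying out. The proof needs no spectral theorem, polar decomposition or operator square root, and it yields $\Ker(A)=\Ker(T)$ without the parity condition of the original statement. The formula also leads to a short proof that the odd symmetric Fredholm operators form two connected components.
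\end{abstract}

\section{R\'esum\'e}
\label{sec-resume}

Throughout, $\Hh$ is a separable complex Hilbert space whose scalar product is linear in the second argument, and $\Cc$ is a complex conjugation on $\Hh$, that is, an anti-unitary involution. For a vector $x$ and a bounded operator $T\in\BM(\Hh)$ we write $\overline{x}=\Cc x$, $\overline{T}=\Cc T\Cc$ and $T^t=(\overline{T})^*$. Fix a unitary $I$ with $\overline{I}=I$ and $I^2=-\one$, so that $I^t=I^*=-I$. As in \cite{SB}, the elements of
$$
\BM(\Hh,I)\;=\;\{T\in\BM(\Hh)\;|\;I^*T^tI=T\}
$$
are called odd symmetric. Since $(IT)^t=-T^tI$, they are exactly the operators for which $B=IT$ is skew-symmetric, $B^t=-B$. Every product $I^*A^tIA$ is thus odd symmetric. The subject of this note is the converse.

\begin{theo}
\label{theo-factor}
For every $T\in\BM(\Hh,I)$ there exists $A\in\BM(\Hh)$ with
$$
T\;=\;I^*A^tIA
\qquad\mbox{and}\qquad
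\Ker(A)\;=\;\Ker(T)\;.
$$
\end{theo}

This is the main result of Schulz-Baldes \cite[Theorem~1]{SB}, in a slightly stronger form: there the kernels are shown to agree when $\dim\Ker(T)$ is even or infinite. In infinite dimension the operator constructed below is
\begin{equation}
\label{eq-simple}
A\;=\;V\,+\,\tfrac{\imath}{2}\,\overline{V}\,I\,T\;,
\end{equation}
where $V$ is any partial isometry with kernel $\Ker(T)$ and range contained in the eigenspace $\Ker(I-\imath\one)$. In finite dimension this eigenspace may be too small. One then enlarges the kernel of $V$ and adds one correction term. A single computation covers both cases.

\vspace{.2cm}

For matrices, Theorem~\ref{theo-factor} goes back to Hua \cite{Hua} and Siegel \cite{Sie}, and it can also be obtained by elimination \cite{Bun}. The proof in \cite{SB} extends Siegel's argument. It diagonalizes $B^*B$ to reduce to a normal operator, builds a joint spectral representation of two commuting self-adjoint operators that is compatible with $\Cc$, takes a square root, and treats odd dimensional kernels separately. A shorter spectral proof can be assembled from the polar decomposition of anti-linear operators, see \cite[Section~4]{Uhl} and, for the symmetric analogue, \cite{GP}. One shows that the phase of $\Cc B$ commutes with $|T|$ and squares to $-\one$ on $\Ker(T)^\perp$, constructs an isometry $W$ on that space intertwining the phase with $\Cc I$, and sets $A=W|T|^{1/2}$. Both routes rest on a functional calculus for $T^*T$. The proof in Section~\ref{sec-factor} uses only orthogonal projections and orthonormal bases. It does not give the normal form under unitary congruence \cite[Proposition~7]{SB}, which the theorem turns out not to require.

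\vspace{.2cm}

Two classical ideas from symplectic geometry lie behind the formula. First, a one-form $\alpha$, viewed as a map into the cotangent bundle, pulls the canonical symplectic form back to $\pm d\alpha$. Equation \eqref{eq-simple} is the linear case of this, combined with the fact that an infinite dimensional Hilbert space has room for two copies of itself. Second, a symplectic Hilbert space can be brought into standard form by means of a maximal isotropic subspace, see Weinstein \cite{Wei}. This settles the case of invertible $T$ and is the earlier argument closest to ours. The contribution here is the identity in Proposition~\ref{prop-formula} below. It inverts nothing, and therefore applies regardless of the kernel of $T$ and of whether the range of $T$ is closed.

\vspace{.2cm}

In \cite{SB} the factorization serves to study the set $\FM(\Hh,I)$ of odd symmetric Fredholm operators in the norm topology. For that purpose $A$ has to be invertible when $T$ is. This is automatic in finite dimension. In infinite dimension it follows from the next result, which comes from the same formula.

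\begin{proposi}
\label{prop-onto}
If $\dim\Hh=\infty$ and $T\in\FM(\Hh,I)$, then the operator $A$ in Theorem~{\rm\ref{theo-factor}} can be chosen surjective.
\end{proposi}

With this in hand, the second theorem of \cite{SB} also has a short proof, which is given in Section~\ref{sec-index}.

\begin{theo}
\label{theo-index}
For $T\in\FM(\Hh,I)$ put $\Ind_2(T)=\dim\Ker(T)\ {\rm mod}\ 2$.

\vspace{.1cm}

\noindent {\rm (i)} There is a partial isometry $R\in\BM(\Hh,I)$ of finite rank with $\dim\Ker(T+R)\leq 1$. If $\Ind_2(T)=0$, then $T+R$ is invertible.

\vspace{.1cm}

\noindent {\rm (ii)} $\Ind_2(T+K)=\Ind_2(T)$ for every compact $K\in\BM(\Hh,I)$.

\vspace{.1cm}

\noindent {\rm (iii)} $\Ind_2$ is locally constant on $\FM(\Hh,I)$.

\vspace{.1cm}

\noindent {\rm (iv)} If $\dim\Hh=\infty$, both level sets of $\Ind_2$ are non-empty, open and path connected.
\end{theo}

As explained in \cite{SB}, this result is due in substance to Atiyah and Singer \cite{AS}. Short proofs of the stability of $\Ind_2$ are already known \cite{GS,CS}, and no novelty is claimed for the arguments for (i) to (iii). The factorization enters only in (iv), where it handles both components at once.

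\section{Proof of the factorization}
\label{sec-factor}

Let $B=IT$. We look for $A$ with $A^tIA=B$ and $\Ker(A)=\Ker(B)$. As $B^t=-B$, the bilinear form $\omega(x,y)=\langle\overline{x}|By\rangle$ satisfies $\omega(x,y)=-\omega(y,x)$. A subspace on which $\omega$ vanishes identically is called isotropic. For a closed subspace with orthogonal projection $P$, this means $P^tBP=0$.

Set $\Ee=\Ker(I-\imath\one)$. The eigenspaces of $I$ for $\pm\imath$ are orthogonal and span $\Hh$, and $\Cc$ exchanges them because $I$ is real. Thus
\begin{equation}
\label{eq-split}
\Hh\;=\;\Ee\oplus\Cc\Ee\;.
\end{equation}

\begin{proposi}
\label{prop-formula}
Let $V$ be a partial isometry with $\Ran(V)\subset\Ee$ whose kernel is isotropic and contains $\Ker(B)$. Put $Q=V^*V$ and
\begin{equation}
\label{eq-formula}
A\;=\;V\,+\,\imath\,\overline{V}\,B\,\big(\one-\tfrac{1}{2}Q\big)\;.
\end{equation}
Then $A^tIA=B$ and $\Ker(A)=\Ker(B)$.
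\end{proposi}

\noindent {\bf Proof.} One has $IV=\imath V$ and $I\overline{V}=-\imath\overline{V}$. By \eqref{eq-split} the ranges of $V$ and $\overline{V}$ are orthogonal, so $V^tV=0=V^*\overline{V}$. Also $V^t\overline{V}=Q^t$. With $Y=B(\one-\frac12Q)$, and hence $Y^t=-(\one-\frac12Q^t)B$, it follows that
\begin{align*}
A^tIA
&\;=\;(V^t+\imath\,Y^tV^*)(\imath\,V+\overline{V}Y)
\;=\;Q^tY-Y^tQ
\\
&\;=\;Q^tB+BQ-Q^tBQ
\;=\;B-(\one-Q)^tB(\one-Q)\;.
\end{align*}
The last term vanishes because $\one-Q$ projects onto the isotropic subspace $\Ker(V)$. Hence $A^tIA=B$, which implies $\Ker(A)\subset\Ker(B)$. Conversely, if $Bx=0$, then $Vx=Qx=0$ and so $Ax=0$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-factor}. It suffices to find a closed isotropic subspace $\Ll\supset\Ker(B)$ with $\dim\Ll^\perp\leq\dim\Ee$. Any isometry $\Ll^\perp\to\Ee$, extended by zero on $\Ll$, is then a $V$ as in Proposition~\ref{prop-formula}.

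If $\dim\Hh=\infty$, then $\dim\Ee=\dim\Hh$ by \eqref{eq-split}, and one can take $\Ll=\Ker(B)$. (In this case $BQ=B$, so \eqref{eq-formula} becomes \eqref{eq-simple}.)

If $\dim\Hh<\infty$, take a maximal isotropic subspace $\Ll$. Since $\omega(x,x)=0$, a vector $x$ with $\omega(x,\Ll)=0$ can be adjoined to $\Ll$ without losing isotropy. Maximality therefore gives
\begin{equation}
\label{eq-max}
\Ll\;=\;\{x\in\Hh\;|\;\omega(x,\Ll)=0\}\;=\;(\Cc B\Ll)^\perp\;.
\end{equation}
Thus $\Ll\supset\Ker(B)$ and $\dim\Ll^\perp=\dim B\Ll\leq\dim\Ll$, so that $\dim\Ll^\perp\leq\frac12\dim\Hh=\dim\Ee$.
\hfill $\Box$

\section{Proof of the properties of the $\ZM_2$-index}
\label{sec-index}

This section uses two textbook facts \cite[Chapter~5]{Dou}: the Fredholm property is preserved under products and compact perturbations, and the group of invertible operators on a complex Hilbert space is path connected in norm.

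Let $T\in\FM(\Hh,I)$ and keep the notations $B$ and $\omega$. Put $\Nn=\Ker(B)$, $\Mm=\Nn^\perp$ and $d=\dim\Nn$. From $B^*=-\overline{B}$ one gets $\Ker(B^*)=\Cc\Nn$. As the range of $B$ is closed, $B$ restricts to an isomorphism $\Mm\to\Cc\Mm$.

\vspace{.2cm}

\noindent {\bf Proof} of Proposition~\ref{prop-onto}. By Zorn's lemma there is a maximal isotropic subspace $\Ll$. The argument for \eqref{eq-max} holds in any dimension, so $\Ll$ is closed and contains $\Nn$. Then $B\Ll=B(\Ll\cap\Mm)$ is closed, and \eqref{eq-max} gives $\Ll^\perp=\Cc B\Ll$. If this space were finite dimensional, then so would be $\Ll$, because $d<\infty$, and hence also $\Hh$. Consequently $\dim\Ll^\perp=\infty$, and there is a partial isometry $V$ with kernel $\Ll$ and range equal to $\Ee$. Define $A$ by \eqref{eq-formula}. Since $V$ and $Q$ vanish on $\Ll$,
$$
A\Ll\;=\;\overline{V}B\Ll\;=\;\overline{V}\Cc(\Ll^\perp)\;=\;\Cc V(\Ll^\perp)\;=\;\Cc\Ee\;.
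$$
Moreover, the component of $Ax$ in $\Ee$ is $Vx$, which runs through all of $\Ee$. By \eqref{eq-split}, $A$ is surjective.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-index}(i). As in \cite{SB}, we pair up the vectors of an orthonormal basis $\phi_1,\ldots,\phi_d$ of $\Nn$ and set
$$
S\;=\;\sum_{1\leq n\leq d/2}\Big(\,|\overline{\phi}_{2n-1}\rangle\langle\phi_{2n}|\,-\,|\overline{\phi}_{2n}\rangle\langle\phi_{2n-1}|\,\Big)\;.
$$
This is a skew-symmetric partial isometry, and $B+S$ is the direct sum of $B:\Mm\to\Cc\Mm$ and $S:\Nn\to\Cc\Nn$. The second summand is bijective for even $d$ and has kernel $\CM\phi_d$ for odd $d$. Take $R=I^*S$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-index}(ii) and (iii). Let $P$ be the orthogonal projection onto $\Mm$, so that $P^t$ projects onto $\Cc\Mm$. For $T'\in\FM(\Hh,I)$ write $B'=IT'$ and denote the associated form by $\omega'$. If $T'$ is close enough to $T$, then $P^tB'$ still restricts to an isomorphism $\Mm\to\Cc\Mm$. Hence
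$$
\Nn'\;=\;\Ker(P^tB')\;=\;\{y\in\Hh\;|\;\omega'(\Mm,y)=0\}
$$
is an algebraic complement of $\Mm$ and has dimension $d$. It follows that
$$
\Ker(B')\;=\;\{y\in\Nn'\;|\;\omega'(\Nn',y)=0\}\;,
$$
so $\omega'$ induces a non-degenerate skew-symmetric form on $\Nn'/\Ker(B')$. A skew-symmetric matrix of odd size has determinant zero, so $d-\dim\Ker(B')$ is even. This proves (iii). Applying (iii) along the path $s\in[0,1]\mapsto T+sK$ gives (ii).
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-index}(iv). The level sets are open by (iii). One contains $\one$. The other contains $I^*C^tIC$, where $C$ is the backward shift along an orthonormal basis, because $C$ has a one-dimensional kernel and $C^t$ is injective.

Now suppose $\Ind_2(T)=\Ind_2(T')$. After moving both operators along segments of the form $s\mapsto T+sR$ from (i), which preserves $\Ind_2$ by (ii), we may assume that their kernels have the same dimension. Let $A$ and $A'$ be surjective factors of $T$ and $T'$ as in Proposition~\ref{prop-onto}. They restrict to isomorphisms from $\Ker(T)^\perp$ and $\Ker(T')^\perp$ onto $\Hh$. Define $G$ as $(A|_{\Ker(T)^\perp})^{-1}A'$ on $\Ker(T')^\perp$, and as any linear bijection onto $\Ker(T)$ on $\Ker(T')$. Then $G$ is invertible and $A'=AG$, so that $IT'=G^t(IT)G$. If $G_s$ is a path of invertible operators from $\one$ to $G$, then $I^*G_s^t\,IT\,G_s$ joins $T$ to $T'$ within $\FM(\Hh,I)$, and the dimension of the kernel is constant along it.
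\hfill $\Box$

\end{document}
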